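# Current-carrying steady states of the interacting Hatano-Nelson chain in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random-field $XXZ$ ring with asymmetric hopping $e^{\pm\Psi}$, a model of a current-driven interacting disordered system whose phase diagram has so far been inferred from simulations. For almost every drive $\Psi$ above an explicit threshold, we prove that the steady state carries a finite current density and that a finite fraction of the eigenstates breaks time reversal as the length $L\to\infty$. The result holds at any interaction and disorder strength. At strong disorder we show that the current is smaller than any inverse power of the disorder. We also prove that the relaxation gap, averaged over the drive, is at most of order $1/L$ in every sample. Finally, we bound the steady-state entanglement from below at strong drive.

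## I. Introduction

Strong disorder can suppress transport and thermalization in an isolated interacting chain, a phenomenon known as many-body localization (MBL). A basic question is whether an imposed current destroys localization and produces a current-carrying non-equilibrium steady state (NESS).

Panda and Banerjee [1] addressed this question with an interacting version of the Hatano-Nelson model [2]. From exact diagonalization for $L\le16$ they inferred transitions in the entanglement, the current and the time-reversal ($\mathcal T$) symmetry of the eigenstates. Hamazaki, Kawabata and Ueda [3] independently found real-complex and localization transitions. Later work used the model to extract localization lengths [4] and studied its dynamics and entanglement [5]. A variant with random couplings has been treated by strong-disorder renormalization [6].

However, it is unclear what survives as $L\to\infty$. Brighi *et al.* [7] observed a NESS current well beyond the reported transition, and the phase diagram remains disputed [8]. The non-interacting spectrum is known rigorously [9]. For the interacting disordered ring we know of no proof that a current-carrying phase exists at all. The obstacle is that the Hamiltonian is far from normal: removing one bond makes the whole spectrum real.

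Here we study the spectrum as a function of a complex flux. Let $J$ be the exchange, $V$ the interaction and $\overline{h^2}$ the mean square field. We obtain the following results.

(1) For almost every $\Psi>\Psi_*$, where

$$e^{2\Psi_*}=1+\frac{2\,\overline{h^2}+V^2/2}{J^2},\tag{1}$$

the NESS current density and the fraction of complex eigenvalues stay bounded away from zero as $L\to\infty$. The coefficient of $\overline{h^2}$ is optimal for the class of fields we allow.

(2) For any $\alpha>1$, the current is superpolynomially small in $Je^{\alpha\Psi}/W$ at strong disorder $W$.

(3) The relaxation gap, averaged over $\Psi$, is $O(1/L)$ for every disorder realization. This rules out the $O(1)$ gap proposed in Ref. [1].

(4) At strong drive, the current and the fraction of complex eigenvalues approach their maximal values, and the NESS entanglement grows at least linearly in $\Psi$.

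Section II defines the model and Sec. III develops the method. Section IV states and proves the results. Section V compares them with earlier work and lists what remains open. The appendix contains two tail estimates.

## II. Model

### A. Non-Hermitian Hamiltonian

On a ring of even length $L\ge4$, put $t=J/2>0$ and $T=\sum_iS_i^+S_{i+1}^-$. For complex $\zeta=\Psi+i\theta$ define

$$\mathcal H(\zeta)=-t\,(e^{\zeta}T+e^{-\zeta}T^\dagger)+\mathcal H_d,\qquad \mathcal H_d=-\sum_ih_iS_i^z-V\sum_iS_i^zS_{i+1}^z.\tag{2}$$

The model of Ref. [1] is $\theta=0$, $\Psi>0$, with $V=J_z$. We work in the sector $S^z_{tot}=0$, of dimension $\mathcal D=\binom L{L/2}$. The eigenvalues $E_n(\zeta)$ are counted with algebraic multiplicity.

Unless stated otherwise, the fields are any fixed real sequence with $|h_i|\le W$ and $L^{-1}\sum_{i\le L}h_i^2\to\overline{h^2}$. Independent fields uniform on $[-W,W]$ satisfy this almost surely, with $\overline{h^2}=W^2/3$.

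A diagonal similarity transformation can redistribute the total flux $L\zeta$ arbitrarily among the bonds. The spectrum therefore has period $2\pi/L$ in $\theta$. It is real at $\Psi=0$, and it is symmetric under complex conjugation at $\theta=0$.

### B. Non-Hermitian dynamics

At $\theta=0$ the anti-Hermitian part of $\mathcal H$ is $i\sinh\Psi\,\mathcal J$, where $\mathcal J=iJ(T-T^\dagger)/2$ is the total current. A normalized right eigenvector thus has current density

$$j_n=\frac{\operatorname{Im}E_n}{L\sinh\Psi}.$$

The normalized evolution generated by $\mathcal H$ selects the eigenvalues with the largest imaginary part. We call any corresponding right eigenvector a NESS.

Let $\Lambda_m(\zeta)$ be the mean of the $m$ largest values of $|\operatorname{Im}E_n(\zeta)|$. The NESS current is then $j_\infty=\Lambda_1(\Psi)/(L\sinh\Psi)$. The order parameter $\phi$ for $\mathcal T$ breaking is the fraction of non-real eigenvalues.

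We write $u_+=\max(u,0)$ and $\ln_+u=(\ln u)_+$. The constants $c,C>0$ do not depend on $L$ and may change from line to line.

## III. Motivations and method

At $\Psi=0$ the Hamiltonian is Hermitian. As $\Psi\to\infty$ it is dominated by the free one-way hopping $T$. The maximum principle connects these two limits. This idea is Herman's method for bounding Lyapunov exponents, and convexity in an imaginary phase is central to Avila's theory of them [10]. Subharmonicity of spectral quantities goes back to Vesentini [11].

### A. Spectral sums at complex flux

**Lemma 1.** Let $F(E,\zeta)$ be continuous, and suppose $F(E(\zeta),\zeta)$ is subharmonic for every holomorphic $E(\zeta)$. Then the sum of the $m$ largest values of $F(E_n(\zeta),\zeta)$ is subharmonic.

*Proof.* Away from isolated points the eigenvalues can be labelled locally as holomorphic functions [12]. There the sum is a maximum of finitely many subharmonic functions. It is continuous everywhere, so the isolated points are removable. ∎

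In particular $\Lambda_m$ is subharmonic and periodic, and it vanishes at $\Psi=0$. By the maximum principle, $\max_\theta\Lambda_m(\Psi+i\theta)$ is non-decreasing for $\Psi\ge0$.

### B. Removing the real flux

The next lemma lets us return to $\theta=0$. Put $\operatorname{osc}u(\Psi)=\max_\theta u-\min_\theta u$, and let $\bar u(\Psi)$ be the average over $\theta$.

**Lemma 2.** Let $u$ be continuous and subharmonic, with period $2\pi/L$ in $\theta$ and $0\le u\le Ae^{2|\Psi|}$. Then $\bar u$ is convex and, with an absolute constant $C$,

$$\int_{-\Psi_0}^{\Psi_0}\operatorname{osc}u\;d\Psi\le\frac{CAe^{2\Psi_0}}{L^2}.\tag{3}$$

*Proof.* Let $u_p(\Psi)$ and $\nu_p(d\Psi)$ be the coefficients of $e^{ipL\theta}$ in $u$ and in the positive measure $\nabla^2u$. Then

$$u_p''-p^2L^2u_p=\nu_p,\qquad|\nu_p|\le\nu_0=\bar u''.$$

Convexity and the bound on $u$ give $\nu_0([-r,r])\le2Ae^{2r+2}$. For $p\ne0$ the homogeneous solutions $e^{\pm pL\Psi}$ grow too fast to appear, so

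$$|u_p(\Psi)|\le\frac1{2|p|L}\int e^{-|p|L|\Psi-\Psi'|}\,\nu_0(d\Psi').$$

The integral of this over $|\Psi|\le\Psi_0$ is at most $CAe^{2\Psi_0}/(pL)^2$. Now use $\operatorname{osc}u\le2\sum_{p\ne0}|u_p|$. ∎

### C. The one-way limit

With $\omega=e^{-\zeta}$, the operator $\omega\mathcal H=-tT+\omega\mathcal H_d-t\omega^2T^\dagger$ is a polynomial in $\omega$. The Jordan-Wigner transformation gives $T=\sum_ke^{ik}n_k$, with $L$ equally spaced momenta. Hence $T$ is normal, with eigenvalues $z_n=\sum_{k\in K_n}e^{ik}$, where $K_n$ runs over all sets of $L/2$ momenta.

Choose $n$ uniformly and group the momenta in pairs $(k,k+\pi)$. Full and empty pairs contribute zero. Given the set $P$ of singly occupied pairs,

$$\operatorname{Re}(e^{i\theta}z_n)=\sum_{k\in P}\pm\cos(k+\theta)\tag{4}$$

with independent fair signs. The conditional variance $v=\sum_{k\in P}\cos^2(k+\theta)$ is at most $L/4$. Each pair belongs to $P$ with probability $L/(2L-2)$, and these events have covariances $O(1/L)$. Therefore $v/L\to1/8$ in probability.

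The numbers $\operatorname{Im}E_n$ are the diagonal entries of $(\mathcal H-\mathcal H^\dagger)/2i$ in a Schur basis. This operator has eigenvalues $-J\sinh\Psi\,\operatorname{Im}(e^{i\theta}z_n)$. Convexity and Eq. (4) give, for real $\beta$,

$$\frac1{\mathcal D}\sum_n(\operatorname{Im}E_n)^2\le\frac L4J^2\sinh^2\Psi,\qquad\frac1{\mathcal D}\sum_ne^{\beta\operatorname{Im}E_n}\le e^{\beta^2LJ^2\sinh^2\Psi/8}.\tag{5}$$

Jensen's inequality and optimization over $\beta$ then yield

$$\Lambda_m(\zeta)\le J|\sinh\Psi|\sqrt{\tfrac12L\ln(2\mathcal D/m)}.\tag{6}$$

## IV. Results

### A. $\mathcal T$-reversal breaking and the current-carrying phase

Our main result is that, above threshold, Eq. (6) is attained up to a constant on every scale from $\sqrt L$ to $L$.

**Theorem 1.** Let $I\subset(\Psi_*,\infty)$ be a compact interval. There are $c,\delta>0$ and $x_0\ge1$ such that the following holds for large $L$ and all $\Psi\in I$ outside a set of measure $O(L^{-2}\ln L)$. For every $x_0\le x\le\delta\sqrt L$, with $m=\lceil\mathcal De^{-2x^2}\rceil$,

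$$c\,x\sqrt L\le\Lambda_m(\Psi)\le\sqrt2\,J\sinh\Psi\;x\sqrt L.\tag{7}$$

Consequently, for almost every $\Psi>\Psi_*$:

- (a) $\liminf_{L\to\infty}j_\infty>0$;
- (b) $\liminf_{L\to\infty}\phi>0$;
- (c) $\mathcal D^{-1}\sum_n|j_n|$ is bounded above and below by positive multiples of $L^{-1/2}$ for large $L$.

The proof has two ideas. If the spectrum stays near the real axis, its real extent cannot grow much beyond its Hermitian value. The one-way limit, however, prevents the spectrum from fitting into so small a region. The following finite-size inequality combines the two.

**Proposition.** Let $0<\Psi_1<\Psi_2$ and $R\ge y>0$. Define

$$\kappa=\sqrt{\frac{\Psi_1}{\Psi_2-\Psi_1}},\qquad\rho=\big[(R+\kappa y)^{2/3}+y^{2/3}\big]^{3/2},\qquad B(R)=\max_\theta\sum_n\big(|E_n(i\theta)|-R\big)_+.$$

If $\max_\theta\Lambda_m(\Psi_2+i\theta)\le y$, then

$$\sum_n\ln_+\frac{2te^{\Psi_1}|z_n|}{\rho}\le\frac{B(R)}y+(1+\kappa)m.\tag{8}$$

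*Proof. Step 1: imaginary parts.* By monotonicity, $\Lambda_m\le y$ throughout $0\le\Psi\le\Psi_2$. So fewer than $m$ eigenvalues have $|\operatorname{Im}E_n|>y$, and

$$\sum_n(|\operatorname{Im}E_n|-y)_+\le my.\tag{9}$$

*Step 2: real parts.* Fix $\theta_0$ and put $d=\Psi_2-\Psi_1$. Write $\zeta=i\theta_0+\xi$, with $\xi=\psi+i\chi$ and $0\le\psi\le\Psi_2$. The function

$$Q(\xi)=\frac{\chi^2+\psi(\Psi_2-\psi)+\kappa^2d^2}{2\kappa d}$$

is harmonic, with $Q\ge|\chi|$ on this strip and $Q(\Psi_1)=\kappa d$. By Lemma 1,

$$u(\xi)=\sum_n\sum_\pm\Big(\operatorname{Re}\big[(\Psi_2-\xi)(\pm E_n-R)\big]-yQ(\xi)\Big)_+$$

is subharmonic.

On the edge $\psi=0$ the eigenvalues are real, so $u\le\Psi_2B(R)$. On the edge $\psi=\Psi_2$ the real part in the summand equals $\pm\chi\operatorname{Im}E_n$, so Eq. (9) gives $u\le myQ$.

Thus $u-(\Psi_2-\psi)B(R)-myQ$ is subharmonic and non-positive on both edges. It tends to $-\infty$ as $|\chi|\to\infty$, so it is non-positive inside the strip. Evaluating at $\xi=\Psi_1$ and dividing by $d$, we find, for every $\zeta=\Psi_1+i\theta_0$,

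$$\sum_n(|\operatorname{Re}E_n|-R-\kappa y)_+\le B(R)+\kappa my.\tag{10}$$

*Step 3: comparison with the one-way limit.* The rectangle $|\operatorname{Re}E|\le R+\kappa y$, $|\operatorname{Im}E|\le y$ is inscribed in the ellipse with semi-axes

$$a=(R+\kappa y)^{2/3}\rho^{1/3},\qquad b=y^{2/3}\rho^{1/3}.$$

These satisfy $a+b=\rho$ and $a>b\ge y$. Put $f^2=a^2-b^2$ and

$$G(E)=\ln\max_\pm\big|E\pm\sqrt{E^2-f^2}\big|.$$

This function is subharmonic, is at most $\ln\rho$ on the filled ellipse, and equals $\ln|2E|+o(1)$ at infinity. Outside the ellipse $|\nabla G|=|E^2-f^2|^{-1/2}\le1/b$. Hence $(G-\ln\rho)_+$ is at most $1/y$ times the distance to the rectangle.

Now consider

$$U(\omega)=\sum_n\big(G(E_n)+\ln|\omega|+\Psi_1-\ln\rho\big)_+.$$

On $|\omega|=e^{-\Psi_1}$, Eqs. (9) and (10) bound $U$ by the right side of Eq. (8). As $\omega\to0$ we have $\omega E_n\to-tz_n$, so $U$ tends to the left side of Eq. (8). Since $U$ is subharmonic, the maximum principle completes the proof. ∎

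*Proof of Theorem 1.* Put

$$\sigma^2=\frac{t^2}2+\frac{\overline{h^2}}4+\frac{V^2}{16},$$

the infinite-temperature energy variance per site of the Hermitian chain. Equation (1) reads $te^{\Psi_*}=\sqrt2\,\sigma$.

The appendix proves the following for each $\varepsilon\in(0,\frac12)$. There are $C,x_0,\delta$ such that, for large $L$ and $s=x\sqrt L$ with $x_0\le x\le\delta\sqrt L$,

$$B\big(\sqrt2\sigma(1+2\varepsilon)s\big)\le C\mathcal Ds\,e^{-(1+2\varepsilon)x^2},\tag{11}$$

$$\#\{n:|z_n|\ge s/2\}\ge\tfrac12\mathcal D\,e^{-(1+\varepsilon)x^2}.\tag{12}$$

We take $\delta\le1/2$, so that $m\le2\mathcal De^{-2x^2}$ for large $L$.

Let $\Psi_2=\min I$ and fix $\Psi_1\in(\Psi_*,\Psi_2)$. Set $R=\sqrt2\sigma(1+2\varepsilon)s$ and $y=c_0s$. Since $\sqrt2\sigma<te^{\Psi_1}$, we can choose $\varepsilon$ and $c_0$ so small that $y\le R$ and $\rho=\gamma te^{\Psi_1}s$ with a constant $\gamma<1$.

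If $\max_\theta\Lambda_m(\Psi_2+i\theta)\le y$, then Eqs. (8), (11) and (12) give

$$\tfrac12\ln(1/\gamma)\,e^{-(1+\varepsilon)x^2}\le(C/c_0)\,e^{-(1+2\varepsilon)x^2}+2(1+\kappa)\,e^{-2x^2}.$$

This is false for all $x\ge x_0$ once $x_0$ is large enough. Hence $\max_\theta\Lambda_m>c_0s$ at $\Psi_2$, and by monotonicity on all of $I$.

Equation (6) gives the upper bound in Eq. (7), and it allows us to apply Lemma 2 with $A=Js$. By Markov's inequality, $\operatorname{osc}\Lambda_m\le c_0s/2$ outside a set of measure $O(L^{-2})$. Apply this to the $O(\ln L)$ values $x=2^kx_0$. Since $\Lambda_m$ is non-increasing in $m$, the lower bound follows for all $x$ with $c=c_0/4$.

The exceptional measures are summable in $L$. By the Borel-Cantelli lemma, almost every $\Psi$ satisfies Eq. (7) for all large $L$.

Taking $x=\delta\sqrt L$ gives $\Lambda_1\ge c\delta L$, which is (a). Taking $x=x_0$ gives $\sum_n|\operatorname{Im}E_n|\ge c\mathcal D\sqrt L$. On the other hand, the Cauchy-Schwarz inequality and Eq. (5) give

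$$\sum_n|\operatorname{Im}E_n|\le\tfrac12J\sinh\Psi\;\mathcal D\sqrt{\phi L}.$$

These two bounds prove (b) and (c). ∎

**Sensitivity to a single bond.** Multiplying the two hopping amplitudes of one bond by $e^{\pm1}$ is equivalent to $\Psi\to\Psi+1/L$. By convexity this raises $\bar\Lambda_1$ by at least $\bar\Lambda_1/(L\Psi)$. By Theorem 1 and Lemma 2, $\Lambda_1$ itself rises by at least a positive constant for $\Psi\in I$ outside a set of measure $O(1/L)$. The NESS is thus delocalized in the sense of sensitivity to boundary conditions.

**Sharpness.** For $V=\overline{h^2}=0$, Eq. (1) gives the exact threshold $\Psi_*=0$. Next take $V=0$ and $h_j=W\cos(2\pi\beta j)$ with $\beta$ irrational. Equation (1) becomes $Je^{\Psi_*}=\sqrt{J^2+W^2}$.

The one-particle eigenvalues solve $\operatorname{tr}M_L(E)=\pm2\cosh L\Psi$, where $M_L$ is the transfer matrix of the Hermitian chain. By the Thouless formula, $L^{-1}\ln|\operatorname{tr}M_L|$ converges to the Lyapunov exponent, locally uniformly off the real axis. That exponent is at least $\ln(W/J)$ by Herman's bound [10].

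So for $Je^\Psi<W$ all one-particle imaginary parts tend to zero, and $j_\infty\to0$. Letting $W/J\to\infty$ shows that the coefficient $2$ of $\overline{h^2}$ in Eq. (1) cannot be lowered.

### B. Suppression of the current at strong disorder

**Theorem 2.** Let the fields be independent and uniform on $[-W,W]$. For each $\alpha>1$ there are $c,r_0>0$, depending only on $\alpha$, such that if $r=W/(Je^{\alpha\Psi})\ge r_0$, then almost surely

$$\limsup_{L\to\infty}\Lambda_1(\Psi)/L\le(J+|V|)\,e^{-c\ln^2r}.\tag{13}$$

Non-resonant segments have been used to bound transport in Hermitian chains [13]. Here we move all the imaginary flux into such segments.

*Proof.* Choose an integer $K$ with $1-7/K>1/\alpha$. Put $n=\lfloor\ln r/(4K\ln4)\rfloor$ and $\ell=Kn$, and divide the ring into blocks of $\ell$ sites and a remainder.

Call a block good if the $2^\ell$ energies of its diagonal Hamiltonian are separated by at least $\Delta=W4^{-\ell}/K$. Every energy difference contains some $h_i$ with coefficient $\pm1$. So a block is bad with probability at most $4^\ell\Delta/W=1/K$, independently of the other blocks.

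Distribute the flux $L\Psi$ equally over the internal bonds of the good blocks, omitting the first and last $2n$ bonds of each. Almost surely these bonds have limiting density at least $1-7/K$. For large $L$ each therefore carries flux at most $\alpha\Psi$.

In a good block, treat the right and left hopping amplitudes $a_i,b_i$ as independent complex variables of modulus at most $g_0=\Delta/(16\ell)$. The hopping then has norm at most $\Delta/8$. Integrate the resolvent around a circle of radius $\Delta/2$ about the energy of a configuration $\mu$. This gives a rank-one projection $P_\mu$ with $\|P_\mu-|\mu\rangle\langle\mu|\|\le1/3$. Define

$$X|\mu\rangle=\frac{P_\mu|\mu\rangle}{\langle\mu|P_\mu|\mu\rangle^{1/2}},\qquad\text{so that}\qquad\langle\mu|X^{-1}=\frac{\langle\mu|P_\mu}{\langle\mu|P_\mu|\mu\rangle^{1/2}}.$$

The matrix $X$ diagonalizes the block, is holomorphic in the amplitudes, and is unitary when the block is Hermitian. Its columns and the rows of $X^{-1}$ have norm at most $2$. Hence $\|X^{-1}OX\|\le4\cdot2^\ell$ for $O=S^\pm,S^z$ on an end site.

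A monomial of degree less than $n$ in the Taylor series of $X^{-1}OX$ involves only the $2n$ bonds nearest to that end. To see this, note that two adjacent bonds among those $2n$ must be absent from the monomial. Setting their amplitudes to zero leaves its coefficient unchanged and freezes the spin between them. For each value of that spin the block splits into two independent parts and $X$ factorizes. So $X^{-1}OX$ does not depend on the amplitudes in the far part.

Now compare the actual amplitudes with the Hermitian choice $a_i=b_i=t$. They agree on these $2n$ bonds, so all terms of degree less than $n$ agree. Both sets of amplitudes are bounded by $qg_0$, where $q=8\ell K4^\ell/r\le r^{-1/2}$ for large $r$. By Cauchy's estimate, the two versions of $X^{-1}OX$ differ in norm by at most

$$\epsilon_n=16\cdot2^\ell q^n\le e^{-c\ln^2r}.$$

Conjugate the ring by the product of the $X$ over all good blocks, once with flux and once without. The second result is Hermitian. The diagonalized blocks coincide, because flux does not change the spectrum of an open block. The two results thus differ only on the bonds between blocks, by at most $3(J+|V|)\epsilon_n$ each. The norm of the difference bounds every $|\operatorname{Im}E_n|$, which gives Eq. (13). ∎

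At fixed $V$ and large $\Psi$, Theorems 1 and 2 place the change from a finite to a very small current at $\ln(W/J)=(1+o(1))\Psi$.

### C. The approach to the NESS

Order the signed imaginary parts as $y_1\ge y_2\ge\cdots$, and put $\Gamma_k=y_k-y_{k+1}$. The density matrix relaxes with rates $2y_1-y_n-y_{n'}$ [1], so its relaxation gap is $\Gamma_1$.

**Theorem 3.** There is an absolute constant $C$ such that, for all real fields, all $V$ and $1\le k<\mathcal D$,

$$\int_0^{\Psi_0}\Gamma_k(\Psi)\,d\Psi\le\frac{CkJe^{2\Psi_0}}L.\tag{14}$$

*Proof.* The sum $s_k=y_1+\dots+y_k$ is subharmonic and periodic, and it vanishes at $\Psi=0$. Since $\operatorname{tr}\mathcal H$ is real, $\sum_ny_n=0$. Hence $0\le s_k\le kJL|\sinh\Psi|/2$.

We claim that for every $\Psi>0$ there is a $\theta$ with $\Gamma_k(\Psi+i\theta)=0$. Suppose not. By periodicity and compactness, the top $k$ eigenvalues are then separated from the rest in a strip around this line. Their sum is holomorphic and periodic there, so its $\theta$ average does not depend on $\Psi$.

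A convex function that is locally constant is at its minimum, so $\bar s_k(\Psi)=\bar s_k(0)=0$. Thus $s_k=0$ on the line. This forces every $y_n$ to vanish, which contradicts $\Gamma_k>0$.

Since $\Gamma_k=2s_k-s_{k-1}-s_{k+1}$ with $s_0=0$, the claim gives

$$\Gamma_k(\Psi)\le2\operatorname{osc}s_k+\operatorname{osc}s_{k-1}+\operatorname{osc}s_{k+1}.$$

Apply Lemma 2 with $A=kJL$. ∎

The order $1/L$ is optimal. For $V=h_i=0$ and $L$ divisible by four, the free-fermion spectrum gives $\Gamma_1=2J\sinh\Psi\,\sin(\pi/L)$.

### D. Properties of the NESS at strong drive

Define the small parameter

$$\eta=e^{-2\Psi}+\frac{W+|V|}{Je^\Psi}.$$

Let $S_{EE}^\infty$ be the half-ring entanglement entropy of a NESS, averaged over the $L$ positions of the cut.

**Theorem 4.** There are absolute constants $c,C$ such that, for almost every $\Psi>0$ and all sufficiently large $L$,

$$j_\infty\ge\frac J\pi\big(1-C\eta^{2/3}\big),\qquad\phi\ge1-C\eta^{2/3},\qquad S_{EE}^\infty\ge c\ln\frac1\eta-C.\tag{15}$$

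Here $J/\pi$ is the largest current density of any state as $L\to\infty$. We prove the three bounds in turn, and may assume that $\eta$ is small.

#### 1. NESS current

Put $g=te^\Psi$. Both $\|T\|$ and $\max_n\operatorname{Re}z_n$ equal $L/\pi+O(1)$. All $E_n(\Psi+i\theta)$ therefore lie in a truncated disc

$$|E|\le M,\qquad|\operatorname{Im}E|\le M\cos\vartheta,$$

where $M=gL(1+\pi\eta)/\pi+O(1)$ and $M\cos\vartheta=\max_\theta\Lambda_1$. The support function of this set has angular mean $M[1-\frac2\pi(\vartheta-\sin\vartheta)]$.

The function $\max_n\operatorname{Re}(-\omega E_n)$ is subharmonic in $\omega$. Comparing its mean on $|\omega|=e^{-\Psi}$ with its value at $\omega=0$ gives

$$gL/\pi-O(1)\le M\big[1-\tfrac2\pi(\vartheta-\sin\vartheta)\big].$$

Thus $\vartheta^3\le C\eta$ and $\max_\theta\Lambda_1\ge(gL/\pi)(1-C\eta^{2/3})$.

For $u=\Lambda_1/L$ the bound (3) is summable in $L$, so $\operatorname{osc}u\to0$ for almost every $\Psi$. Since $g/\sinh\Psi\ge J$, the first bound follows.

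#### 2. Fraction of complex eigenvalues

The sum $\sum_n|\omega E_n|^2$ is subharmonic. So the $\theta$ average of $\sum_n|E_n|^2$ is at least $g^2\|T\|_2^2$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. By Lemma 2, for almost every $\Psi$ the same holds at $\theta=0$ up to $o(\mathcal DL)$.

Write $\mathcal H=-gT+Y$. The operator $Y$ is orthogonal to $T$. Correlations of distinct spins in the uniform ensemble on the sector are $O(1/L)$, which gives $\|Y\|_2^2\le Cg^2\eta^2\mathcal DL$.

The strictly triangular part of the Schur form of $\mathcal H$ has squared norm $\|\mathcal H\|_2^2-\sum_n|E_n|^2\le Cg^2\eta^2\mathcal DL$. Its diagonal part is thus within $Cg\eta\sqrt{\mathcal DL}$ of $-gT$.

The Hoffman-Wielandt theorem [14] states that the spectra of two normal matrices can be matched with $\ell^2$ error at most their Hilbert-Schmidt distance. After relabelling,

$$\sum_{n:\,E_n\text{ real}}(\operatorname{Im}z_n)^2\le g^{-2}\sum_n|E_n+gz_n|^2\le C\eta^2\mathcal DL.$$

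By Eq. (4) and the central limit theorem, $\operatorname{Im}z_n/\sqrt L$ is asymptotically Gaussian with variance $1/8$. This law has bounded density, so the left side is at least $[c(1-\phi)^3-o(1)]\mathcal DL$. The second bound follows.

#### 3. Entanglement entropy of the NESS

In fermion language $\mathcal J=-J\sum_kn_k\sin k$. Let $n_k^0=1$ for $\sin k<0$ and $n_k^0=0$ otherwise. The current bound says that

$$L^{-1}\sum_k|\sin k|\,|\langle n_k\rangle-n_k^0|\le C\eta^{2/3}.$$

Splitting the sum at $|\sin k|=\eta^{1/3}$ gives $L^{-1}\sum_k|\langle n_k\rangle-n_k^0|\le C\eta^{1/3}$. For fixed $r$ and large $L$, the average of $\langle c_x^\dagger c_{x+r}\rangle$ over $x$ is therefore within $C\eta^{1/3}$ of its Fermi-sea value. That value is $1/2$ for $r=0$, $1/(i\pi r)$ for odd $r$, and zero otherwise.

For a cut at the bond $(x,x+1)$, define orthonormal modes on its two sides by

$$f_a=\sum_pu_pc_{x+2p},\qquad g_a=\sum_pu_pc_{x+1-2p}.$$

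The sums run over $K^{a-1}\le p<K^a$, with $u_p\propto p^{-1/2}$ normalized. In the Fermi sea, comparison with an integral gives, uniformly in $a$,

$$|\langle g_a^\dagger f_a\rangle|\ge\frac1{2\pi}\sum_{p,p'}\frac{u_pu_{p'}}{p+p'}\ge\frac12-O(1/\ln K).$$

Fix an integer $K$ for which this is at least $0.49$. The modes $(f_a\pm ig_a)/\sqrt2$ then have occupations within $0.01$ of $1$ and $0$, in one order or the other.

In the NESS the position-averaged occupations differ from these by at most $CK^a\eta^{1/3}$. This is below $0.01$ for $a\le a_{\max}=\lfloor c\ln(1/\eta)-C\rfloor$. Each such pair of modes is therefore in a maximally entangled state with fidelity $1-\pi_{x,a}$, where the average of $\pi_{x,a}$ over $x$ is at most $0.04$.

Let $H_2$ be the binary entropy. A pair with infidelity $p$ has $|\langle f_a^\dagger f_a\rangle-\frac12|\le\sqrt p$. Using $H_2(u)\ge4u(1-u)\ln2$, we get

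$$S(f_a)-S(f_ag_a)\ge(1-4p)\ln2-H_2(p)-p\ln3.$$

The right side is convex in $p$ and exceeds $1/3$ for $p\le0.04$.

Let $F=\{f_a\}$ and $G=\{g_a\}$. Spin and fermion entropies of an interval agree at fixed particle number. Purity and strong subadditivity, which also holds for fermionic modes [15], give for each cut

$$2S_{EE}\ge I(F:G)\ge-S(G|F)\ge\sum_a\big[S(f_a)-S(f_ag_a)\big].$$

Averaging over $x$ yields $S_{EE}^\infty\ge a_{\max}/6$, which is the third bound. ∎

## V. Conclusions and discussions

We have proved that the interacting disordered Hatano-Nelson ring has a current-carrying, $\mathcal T$-broken phase in the thermodynamic limit. For uniform disorder, and almost every $\Psi$, it includes the whole region

$$W^2<\tfrac32J^2(e^{2\Psi}-1)-\tfrac34V^2.$$

For $J=V=1$ this guarantees the phase up to $W=0.69$ at $\Psi=0.3$ and up to $W=1.65$ at $\Psi=0.6$. These values lie below the numerical transition points of Ref. [1], as a sufficient condition should.

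Two inferences of Ref. [1] need revision. First, the relaxation gap cannot remain of order one on any interval of drives. Second, the mean eigenstate current cannot tend to a nonzero constant over any finite fraction of the spectrum. By Eq. (6) it is $O(L^{-1/2})$, even when the NESS current is finite.

Theorem 1 establishes, in an explicit region, the finite NESS current seen in Ref. [7]. Theorem 2 is consistent with the rapid decay with disorder reported there.

Theorem 3 is related to the flux-insertion arguments of Oshikawa and of Kawabata, Sohal and Ryu [16], and to the use of flux as a numerical test for gaps [17]. The arguments of Ref. [16] rely on translation invariance and assume that a gap persists during the insertion. Equation (14) needs neither assumption and gives a rate, at the cost of averaging over $\Psi$.

Several questions remain open. We have not shown that the current vanishes exactly at strong disorder, so the existence of a sharp transition in the interacting chain is unproved. Our entanglement bound grows with the drive but not with $L$. It therefore does not decide the size scaling of the NESS entanglement, or the volume-law to area-law transition proposed in Refs. [1,3].

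## Appendix: Tails of the Hermitian and one-way spectra

**Proof of Eq. (11).** Let $\operatorname{tr}_0$ be the trace in the sector and $\tau$ the normalized trace over all spin states. We first show that there is $\beta_0>0$ such that, for large $L$, all $\theta$ and $|\beta|\le\beta_0$,

$$\mathcal D^{-1}\operatorname{tr}_0e^{\beta\mathcal H(i\theta)}\le C\,e^{(1+\varepsilon)\sigma^2\beta^2L/2}.\tag{A1}$$

Partition the sites into groups of at most $2\ell$ sites. Let $Z=\sum_jZ_j$, where $Z_j$ acts on group $j$, is Hermitian and traceless, conserves $S^z$, and has norm at most $M$. Then

$$\operatorname{tr}_0e^{\beta Z}=2^L\,\mathbb P\Big(\sum_jN_j=L/2\Big)\prod_j\tau(e^{\beta Z_j}).$$

Here the $N_j$ are independent, and $N_j$ is the number of up spins in the state proportional to $e^{\beta Z_j}$. For $|\beta|M\le1$, each $N_j$ takes each of the values $0$ and $1$ with probability at least $4^{-\ell}e^{-2}$.

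The Kolmogorov-Rogozin inequality [18] bounds every point probability of $\sum_jN_j$ by $C[\sum_j(1-\max_k\mathbb P(N_j=k))]^{-1/2}$. This is at most $C_\ell/\sqrt L$. Using $2^L/\mathcal D\le\sqrt{2L}$ and $e^u\le1+u+u^2e^{|u|}/2$, we obtain

$$\mathcal D^{-1}\operatorname{tr}_0e^{\beta Z}\le C_\ell\exp\Big[\tfrac12\beta^2e^{|\beta|M}\sum_j\tau(Z_j^2)\Big].\tag{A2}$$

Divide the ring into blocks with lengths between $\ell\ge2$ and $2\ell$. Write $\mathcal H(i\theta)=Z+Z'$, where $Z$ contains the terms inside blocks and $Z'$ the bonds between them. Both have the form just considered. Distinct bond and field terms are orthogonal under $\tau$, so the sums of $\tau(Z_j^2)$ are at most $(\sigma^2+o(1))L$ and $\sigma^2L/\ell$ respectively.

Put $p=1+\ell^{-1/2}$ and $q=1+\ell^{1/2}$, so that $1/p+1/q=1$. Convexity of $\ln\operatorname{tr}_0\exp$ gives

$$\ln\operatorname{tr}_0e^{\beta(Z+Z')}\le p^{-1}\ln\operatorname{tr}_0e^{p\beta Z}+q^{-1}\ln\operatorname{tr}_0e^{q\beta Z'}.$$

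By Eq. (A2) the resulting exponent is at most

$$\tfrac12\beta^2(\sigma^2+o(1))L\,(1+\ell^{-1/2})^2e^{q|\beta|M}.$$

Choosing $\ell$ large and then $\beta_0$ small proves Eq. (A1).

Finally use $(|E|-R)_+\le\beta^{-1}e^{-\beta R}(e^{\beta E}+e^{-\beta E})$ with $\beta=R/[(1+\varepsilon)\sigma^2L]$. For $1\le x\le\delta\sqrt L$ and small $\delta$, we have $\beta\le\beta_0$ and $\beta^{-1}\le Cs$. The exponent is $-x^2(1+2\varepsilon)^2/(1+\varepsilon)\le-(1+2\varepsilon)x^2$, which gives Eq. (11). ∎

**Proof of Eq. (12).** We use Kolmogorov's lower exponential inequality [19]. For each $\gamma>0$ there are $K,\epsilon_0>0$ such that a sum of independent centered variables, each bounded by $1$ and with total variance $v$, exceeds $u$ with probability at least $e^{-(1+\gamma)u^2/2v}$ whenever $K\sqrt v\le u\le\epsilon_0v$.

Choose $\gamma$ with $(1+\gamma)^2\le1+\varepsilon$. In Eq. (4), for large $L$, we have $v\ge L/[8(1+\gamma)]$ with probability at least $1/2$, and $v\le L/4$ always. Apply the inequality conditionally on $P$ with $u=s/2$. Its hypotheses hold for $x_0\le x\le\delta\sqrt L$ with suitable $x_0$ and $\delta$, and its exponent is at least $-(1+\varepsilon)x^2$. ∎
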